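\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Hs}{\mathcal H}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
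\DeclareMathOperator{\ev}{ev}

\title{The fusion category of anyons classifies string-net states\\ under all-to-all circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify Levin--Wen ground states under constant-depth circuits whose gates may couple arbitrary pairs of qubits. With geometrically local gates, such states are distinguished by their braided category of anyons. We show that all-to-all gates forget the braiding and nothing else. On a sphere of linear size $L$, two Levin--Wen states are related by a circuit of constant depth if their anyon categories are equivalent as fusion categories. In every other case the minimal depth is $\Theta(\log L)$, however many ancillas are used. In particular, the toric code and the double semion remain distinct, while some phases with different topological spins merge. This determines, for all string-net models, how much of the classification of topological phases survives without geometric locality.
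\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Two gapped ground states are said to lie in the same phase if a constant-depth circuit of geometrically local gates maps one to the other~\cite{CGW10}. In two dimensions the main invariant of a phase is its braided category of anyons~\cite{Haa16,Oga22,KR24}. The Levin--Wen model~\cite{LW05} of a unitary fusion category $\X$ has the Drinfeld center $Z(\X)$ as its anyon category, and models with equivalent centers lie in the same phase~\cite{LVSV22}.

Many quantum processors can couple distant qubits as easily as neighbouring ones. This led Stephen, Dua, Lavasani and Nandkishore~\cite{SDLN24} to ask whether the classification of topological phases survives when gates are few-body but not geometrically local. They showed that the classifications of phases protected by a global symmetry, and of translation invariant quantum cellular automata, collapse completely. Intrinsic topological order does not collapse to the trivial phase. Preparing the toric code from a product state still takes logarithmic depth~\cite{AT18}, and this depth suffices for every string-net~\cite{KRV09}.

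This leaves the question of which topological orders remain distinct \emph{from each other}. The usual invariants are built from annuli or cones, and an all-to-all circuit can scatter such a set over the whole system. On a torus one can still use the ground state degeneracy, or mutual information as in~\cite{Par25}. Neither tells the toric code from the double semion. We answer the question for all Levin--Wen models.

\begin{theorem*}[Informal]
The Levin--Wen ground states of $\X$ and $\Y$ on a sphere of size $L$ are related by an all-to-all circuit of constant depth if and only if $Z(\X)$ and $Z(\Y)$ are equivalent as fusion categories, with the braiding ignored. Otherwise the minimal depth is $\Theta(\log L)$.
\end{theorem*}

A heuristic for the lower bound comes from the work of Bols, Hamdan, Naaijkens and Vadnerkar on quantum double models~\cite{BHNV25}, which builds on~\cite{Naa15}. There a non-abelian anyon is described by a whole multiplet of ribbon operators, assembled into an \emph{amplimorphism}: a $*$-homomorphism from the observable algebra into a matrix algebra over it. When all multiplets are placed on one fixed ribbon, their tensor product is simply composition. The monoidal structure is then a statement about local operators along a single path, and the geometry of the plane is needed only for the braiding. This suggests that the monoidal structure should survive any transformation that keeps few-body operators few-body.

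Unital amplimorphisms with these properties do not exist when quantum dimensions are not integers (see~\cite{BK25}). Our proof uses skein theory. The multiplet of all excitations in a disc has a finite dimensional endomorphism algebra. The circuit induces a non-unital $*$-homomorphism from this algebra into the corresponding algebra of the other model. We then compare the two associators by moving anyons along one fixed path.

The main difficulty is that the circuit breaks an anyon into many pieces, which may lie anywhere. As the anyon moves, its pieces are created, merge, and braid with the pieces of other anyons. We show that only boundedly many pieces are non-abelian, and that at a suitable place and scale they follow essentially simple arcs. The abelian pieces contribute only phases. Each of these phases involves just two of the three anyons in an associator, and this makes them cancel.

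Several other ingredients have precedents. Folding was used in~\cite{SDLN24} to trivialize symmetry protected phases, and its categorical description is in~\cite{KK12}. Our constant-depth circuit combines folding with the face-by-face Morita circuit of~\cite{LVSV22}. Reading off an associator from splitting and moving operators follows Kawagoe and Levin~\cite{KL20}. Working near a point of maximal multiplicity is a device from the theory of regular Lipschitz maps~\cite{DS00}.

Section~\ref{sec:setup} introduces the models and states the main theorem. Section~\ref{sec:fold} constructs the circuits. Section~\ref{sec:exc} collects the facts about excitations that we need, and Section~\ref{sec:mult} carries multiplets across a circuit. The non-abelian pieces are studied in Section~\ref{sec:pieces}. Section~\ref{sec:proof} builds the monoidal equivalence and proves the main theorem. The appendix derives the facts of Section~\ref{sec:exc} from known skein theory.

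\section{Setup and main result}\label{sec:setup}

\subsection{The Levin--Wen model and its ground state}

Let $L\ge2$ be a power of two. Subdivide each face of an octahedron into $L^2$ triangles and project radially onto a round sphere $\Sigma$ of radius $\epsilon L$. The constant $\epsilon$ is fixed so that all faces have diameter less than $1/100$. We call the resulting graph $\Gamma_L$. It is symmetric under reflection in the equator, which is a cycle of edges.

Fix a unitary fusion category $\X$, with simple objects $\Irr\X$ and quantum dimensions $d_x$. A vertex of degree $k$ carries the space
\[
\bigoplus_{x_1,\dots,x_k\in\Irr\X}\Hom(\one,x_1\otimes\dots\otimes x_k),\qquad
\langle\phi,\psi\rangle=\frac{\phi^*\psi}{\sqrt{d_{x_1}\cdots d_{x_k}}},
\]
which we encode in a fixed number of qubits. The model is given by commuting projectors~\cite{LW05,GHK24,BK25}. They enforce the encoding at each vertex, the matching of labels on each edge, and the absence of flux through each face. On the sphere they have a unique common fixed vector $\Omega_\X$. Up to normalization it is determined by
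\begin{equation}\label{eq:gs}
\langle\Omega_\X,\zeta\rangle=\ev(\zeta),
\end{equation}
where $\ev$ evaluates a labelling with matching edges as a string diagram, and vanishes on other labellings.

\subsection{All-to-all circuits}

An \emph{all-to-all circuit of depth $D$} is a product of $D$ layers. Each layer consists of arbitrary two-qubit unitaries on disjoint pairs of qubits, with no restriction on the pairs.

\begin{definition}
We write $D_L(\X,\Y)$ for the least depth of an all-to-all circuit $V$ with
\[
V\big(\Omega_\X\otimes|0\cdots0\rangle\big)=\Omega_\Y\otimes|0\cdots0\rangle .
\]
The number of ancillas is arbitrary, and so is the choice of qubits that carry the output.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For unitary fusion categories $\X$ and $\Y$ there are constants $c,C>0$ such that the following holds for all $L$.
\begin{enumerate}
\item If there is a linear monoidal equivalence $Z(\X)\simeq Z(\Y)$, not necessarily braided, then $D_L(\X,\Y)\le C$.
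\item If there is none, then $c\log L-1\le D_L(\X,\Y)\le C\log L$.
\end{enumerate}
\end{theorem}

\begin{example}
The toric code and the double semion have the same fusion rules. The associator is trivial for the first and non-trivial for the second. Converting one into the other therefore takes depth $\Theta(\log L)$.
\end{example}

\begin{example}
Let $\omega$ be the standard generator of $H^3(\mathbb Z_5,U(1))$ and let $p\in\{1,2\}$. The center of $\mathrm{Vec}_{\mathbb Z_5}^{\omega^p}$ has anyons $x\in\mathbb Z_{25}$ with spins $e^{2\pi ipx^2/25}$. Since $\pm2$ is not a square modulo $5$, the two theories have different spins, even after a reflection. A pointed braided category of odd order has trivial associator, so both are $\mathrm{Vec}_{\mathbb Z_{25}}$ as fusion categories. These two distinct phases are thus related in constant depth.
\end{example}

\begin{example}
Kitaev's quantum double model for a finite group $G$, placed on the dual graph, is the case $\X=\mathrm{Vec}_G$ up to copying edge labels. The models of $G$ and $H$ are related in constant depth exactly when $\operatorname{Rep}\mathcal D(G)$ and $\operatorname{Rep}\mathcal D(H)$ are equivalent as tensor categories.
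\end{example}

\section{Circuits from folding}\label{sec:fold}

Let $\Gamma_+$ be the part of $\Gamma_L$ in the closed northern hemisphere. We regard it as a graph on the sphere with one large \emph{outer face}. Formula~\eqref{eq:gs} defines a state on $\Gamma_+$ for any unitary fusion category, and in particular for $Z(\X)$.

\begin{proposition}\label{prop:fold}
An all-to-all circuit of depth independent of $L$ converts $\Omega_\X$ into the state of the fusion category $Z(\X)$ on $\Gamma_+$.
\end{proposition}

\begin{proof}
The category $\X$ is a module over $\X\boxtimes\X^{\rm mp}$ through $(x\boxtimes x')\triangleright m=x\otimes m\otimes x'$, where ${\rm mp}$ reverses the tensor product. The dual category of this module is $Z(\X)$~\cite{Mug03,EGNO15}. Hence there is a unitary multifusion category $\E=\bigoplus_{i,j=1}^2\E_{ij}$ with
\[
\E_{11}=\X\boxtimes\X^{\rm mp},\qquad \E_{12}=\X,\qquad \E_{22}\simeq Z(\X).
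\]
We give it its canonical spherical structure, for which $\delta=\sum_{m\in\Irr\E_{ij}}d_m^2$ does not depend on $i,j$. Form the vertex spaces of $\Gamma_+$ from $\E$. Every colouring $\sigma$ of the faces by $\{1,2\}$ then defines a vector $\Omega_\sigma$, by restricting~\eqref{eq:gs} to labellings compatible with $\sigma$. The constant colouring $2$ gives the desired state.

Let $\sigma_0$ give colour $2$ to the outer face and colour $1$ to all others. The space at an interior vertex of $\Gamma_+$ is then the tensor product of the $\X$-spaces at that vertex and at its mirror image. The space at an equatorial vertex is a sum of spaces $\Hom_\X(m',x\otimes m\otimes x')$, which is the $\X$-space at that vertex of $\Gamma_L$. The trace of $\E$ restricts to a module trace on $\E_{12}$. A module trace on an indecomposable module category is unique up to a scalar~\cite{Sch13}, so this one is a multiple of the trace of $\X$. The inner products therefore agree up to constants. For the same reason, the evaluation of a $\sigma_0$-coloured diagram is a constant times the evaluation of the unfolded diagram on $\Gamma_L$. Thus gates between mirror vertices map $\Omega_\X$ to a multiple of $\Omega_{\sigma_0}$.

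We now recolour the inner faces as in~\cite{LVSV22}. Let $\mathsf B_p^m$ insert a loop labelled $m$ into the face $p$. It is zero unless the edges of $p$ match and the colour of $p$ agrees with the outside of the loop. These operators satisfy the fusion rules of $\E$, and $(\mathsf B_p^m)^*=\mathsf B_p^{\bar m}$. Put
\[
\mathsf T_p=\delta^{-1}\sum_{m\in\Irr\E_{12}}d_m\mathsf B_p^m .
\]
By the fusion rules, $\mathsf T_p^*\mathsf T_p$ and $\mathsf T_p\mathsf T_p^*$ are the face projectors for colours $1$ and $2$. They are orthogonal, so
\[
\mathsf T_p+\mathsf T_p^*+1-\mathsf T_p^*\mathsf T_p-\mathsf T_p\mathsf T_p^*
\]
is a unitary on the three vertices of $p$. A contractible loop evaluates to its dimension, so $\ev\circ\,\mathsf B_p^m=d_m\ev$. It follows that $\mathsf T_p\Omega_\sigma=\Omega_{\sigma'}$, where $\sigma'$ is $\sigma$ with the colour of $p$ changed from $1$ to $2$. The inner faces fall into boundedly many classes of vertex-disjoint faces. All of them can therefore be recoloured in bounded depth.
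\end{proof}

This circuit is geometrically local once the sphere has been folded flat. By Theorem~\ref{thm:main}, a single fold is as powerful as arbitrary connectivity for converting these states in constant depth.

\section{Spaces of localized excitations}\label{sec:exc}

\subsection{Skein categories}

Write $\Z=Z(\X)$. For an open set $O\subset\Sigma$ we use the skein category $\Sk(O)$. Its objects are finite sets of framed points of $O$ coloured by objects of $\Z$. Its morphisms are linear combinations of $\Z$-coloured ribbon graphs in $O\times[0,1]$, modulo isotopy and local evaluation. We complete it under direct sums and subobjects, and write $\sqcup$ for juxtaposition. For closed discs we use their interiors.

If $O$ is a disc then $\Sk(O)\simeq\Z$. This equivalence sends an object to the tensor product of its colours, which we call its \emph{total charge}. For a union of $n$ disjoint discs, $\Sk(O)\simeq\Z^{\boxtimes n}$.

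Let $W(Y)$ be the skein space of the ball bounded by $\Sigma$, with boundary object $Y$. This is functorial in $Y$. If $Y$ lies in a disc, then $W(Y)$ is the Hilbert space $\Hom(\one,Y)$. The tensor product functor $\Z^{\boxtimes n}\to\Z$ is faithful, which gives the following.

\begin{lemma}\label{lem:faithful}
Let $g$ be a morphism in the skein category of a union of disjoint discs. If $W(g\sqcup\id_y)=0$ for every simple $y$ placed in a fixed further disc, then $g=0$.
\end{lemma}

\subsection{Regions and multiplets}

A \emph{region} is a finite union of closed round discs of radius at least $1$, at mutual distance at least $1$. Its \emph{size} is the sum of the radii, and is always much smaller than $\epsilon L$. By repeatedly merging nearby discs, any union of $n$ discs of radius $r\ge1$ is covered by a region of size at most $2nr$, each disc of which meets that union. We write $U^+$ for the $\frac12$-neighbourhood of $U$, and $X\Subset U$ if $X^+\subset U$.

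We count each ancilla as part of the model, with projector $|0\rangle\langle0|$. It is an isolated point at infinite distance from everything else. A region may include ancillas. Each one counts as a disc of radius $1$ whose skein category is that of finite dimensional Hilbert spaces.

For a region $U$, let $\Hs(U)$ be the joint range of all projectors not supported in $U$. The \emph{compression} of an operator $O$ to a subspace with projection $P$ is $POP$.

\begin{proposition}\label{prop:LW}
Each disc $B\subset\Sigma$ of radius at least $1$ has an object $I(B)\in\Z$, placed at its center and containing every simple object, with the following properties. Here $I(U)$ is the juxtaposition of the objects of the discs of $U$, and $U'$ is any region at distance at least $1$ from $U$.
\begin{enumerate}
\item There is a unitary identification $\Hs(U)=W(I(U))$.
\item An operator $O$ supported in $U$ determines $[O]\in\End(I(U))$, independent of $U'$, such that its compression to $\Hs(U\sqcup U')$ is $W([O]\sqcup\id)$. Conversely, for each $g\in\End(I(U))$ there is an operator supported in $U^+$ whose compression is $W(g\sqcup\id)$ for all $U'$.
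\item For a region $X\Subset U$ there is an isometry $\iota:I(X)\to I(U)$ in $\Sk(U)$, independent of $U'$, such that the inclusion $\Hs(X\sqcup U')\subset\Hs(U\sqcup U')$ is $W(\iota\sqcup\id)$.
\end{enumerate}
\end{proposition}

This restates standard facts about string-nets, and is proved in Appendix~\ref{app}. We call $I(B)$ the \emph{multiplet} of $B$. Taking $X=\emptyset$ in (iii) and using (ii) gives local indistinguishability:
\begin{equation}\label{eq:LTQO}
\text{if $O$ is supported in $U$, its compression to $\Hs(U')$ is the scalar }\langle\Omega_\X,O\Omega_\X\rangle .
\end{equation}
Here $\Omega_\X$ is normalized and includes the ancillas.

\section{Multiplets across a circuit}\label{sec:mult}

\subsection{Dressed discs}

From now on $V$ is a circuit of depth $D$ converting $\Omega_\X$ into $\Omega_\Y$. We use it to identify the input and output Hilbert spaces. One Hilbert space then carries two models with the same ground state. We label them $1$ and $2$, draw them on spheres $\Sigma_1$ and $\Sigma_2$, and put $\Z_1=Z(\X)$ and $\Z_2=Z(\Y)$. Everything in this section is symmetric in the two models.

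Two qubits of different models are \emph{related} if a causal path in $V$ joins them. Each qubit is related to at most $K=2^D$ qubits. The \emph{light cone} of a set consists of the qubits related to qubits in that set. An operator supported in a set in one model is supported in its light cone in the other.

We write $\poly(n)$ for a quantity bounded by $(2Kn)^c$, where $c$ depends only on $\X$ and $\Y$, and $\poly$ for $\poly(1)$. All sets below have size $\poly$. Our standing assumption is that
\begin{equation}\label{eq:large}
L\ge(2K)^{C_0}
\end{equation}
for a sufficiently large constant $C_0$, so that there is room for all of them.

For each projector $h$ of either model, fix a region $Q(h)$ of size $\poly$ on the other sphere that covers the light cone of its support, as in Section~\ref{sec:exc}. We say that $h$ is \emph{near} a set $S$ if $Q(h)$ is at distance less than $1$ from $S$.

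\begin{definition}
A \emph{dressing} of a disc $B\subset\Sigma_1$ is a pair of regions $X(B)\Subset U(B)$ in $\Sigma_2$ such that:
\begin{enumerate}
\item $X(B)$ contains the supports of all projectors of model $2$ that are near $B$;
\item $U(B)$ contains the light cone of $B^+$, and the light cones of the supports of all projectors of model $1$ that are near $X(B)$.
\end{enumerate}
The \emph{halo} of $B$ is the union of $B$, $U(B)$ and the supports in (ii). Dressed discs, on either sphere, are \emph{independent} if their halos are at mutual distance at least $1$.
\end{definition}

Independence is easy to arrange. Call two points \emph{$n$-linked} if they are joined by at most $50$ steps, each of which is a move by distance at most $n$ or a jump between related qubits. The points $n$-linked to a given point are covered by $\poly(n)$ unit discs.

A disc of radius $r$ has a dressing of size $\poly(r)$ whose halo lies within $20$ steps of its center, for some $n=\poly(r)$. We will sometimes enlarge $U(B)$ to contain the dressings of boundedly many smaller discs inside $B$, and $\poly(r)$-neighbourhoods of their points. These bounds are then preserved. Hence \emph{discs of radius at most $r$ are independent unless their centers are $\poly(r)$-linked}. In particular, by~\eqref{eq:large} there is always a further unit disc independent of all those in use.

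\subsection{The homomorphisms}

We regard an operator on a subspace as an operator on the whole Hilbert space by extending it by zero.

\begin{proposition}\label{prop:phi}
For each dressed disc $B\subset\Sigma_1$ there is a $*$-homomorphism
\[
\varphi_B:\End(I_1(B))\to\End(I_2(U(B))),
\]
and likewise for each dressed disc $E\subset\Sigma_2$, with the following property. For independent discs $B_i\subset\Sigma_1$ and $E_j\subset\Sigma_2$, and endomorphisms $g_i$ and $k_j$ of their multiplets,
\begin{equation}\label{eq:phi}
W_1\Big(\bigsqcup_i g_i\sqcup\bigsqcup_j\varphi_{E_j}(k_j)\Big)=W_2\Big(\bigsqcup_i\varphi_{B_i}(g_i)\sqcup\bigsqcup_jk_j\Big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the subspace
\[
\V=\Hs_1\Big(\bigsqcup B_i\sqcup\bigsqcup X(E_j)\Big)\cap\Hs_2\Big(\bigsqcup X(B_i)\sqcup\bigsqcup E_j\Big).
\]
Let $\mathcal P(B)$ be the set of projectors of model $1$ that are near $X(B)$ and not supported in $B$. We claim that $\V$ consists of the vectors in the second space that are fixed by all the sets $\mathcal P(B_i)$.

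By independence, a projector in $\mathcal P(B_i)$ is supported in no $B_k$ and no $X(E_j)$, so it fixes $\V$. Conversely, let $\psi$ lie in the second space and be fixed by all $\mathcal P(B_i)$. Let $h$ be a projector of model $1$ that is not supported in $\bigsqcup B_i\sqcup\bigsqcup X(E_j)$. It is not near any $E_j$, by the definition of $X(E_j)$. If it is near some $X(B_i)$, it lies in $\mathcal P(B_i)$ and fixes $\psi$. Otherwise we apply~\eqref{eq:LTQO} in model $2$. Since $h$ fixes the common ground state, its compression is $1$, and again $h\psi=\psi$. This proves the claim.

Now work inside $\Hs_2(\bigsqcup U(B_i)\sqcup\bigsqcup E_j)$. Every $h\in\mathcal P(B)$ is supported in $U(B)$ in model $2$. A projection fixes a vector exactly when its compression does. Let $p_B\in\End(I_2(U(B)))$ be the largest projection below $\iota\iota^*$ that is fixed by all $[h]$ with $h\in\mathcal P(B)$, where $\iota$ belongs to $X(B)\Subset U(B)$. It depends only on the dressed disc $B$. By the claim and Proposition~\ref{prop:LW}, the projection onto $\V$ is
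\[
P_\V=W_2\Big(\bigsqcup p_{B_i}\sqcup\id\Big).
\]
By symmetry it also equals $W_1(\id\sqcup\bigsqcup p_{E_j})$.

For $g\in\End(I_1(B))$ choose an operator $O_g$ supported in $B^+$ that implements it. In model $2$ this operator is supported in $U(B)$, and we put $\varphi_B(g)=p_B[O_g]p_B$. Computing $P_\V O_gP_\V$ in both models gives~\eqref{eq:phi} when one of the $g_i$ is $g$ and all other entries are identities. Here an identity is sent to $p_B$ or $p_E$. The same holds with the models exchanged.

Apply this to a family consisting of $B$ and one disc $E$. It shows that $g\mapsto W_2(\varphi_B(g)\sqcup\id)$ is a $*$-homomorphism. By Lemma~\ref{lem:faithful}, so is $\varphi_B$. Multiplying the special cases now gives~\eqref{eq:phi} in general.
\end{proof}

For each simple $a\in\Z_1$ choose a minimal projection $q_a\in\End(I_1(B))$ of type $a$. Let $\Phi_B(a)\in\Sk_2(U(B))$ be the range of $\varphi_B(q_a)$, and define $\Phi_E(y)$ in the same way. Inserting these projections into~\eqref{eq:phi} gives one subspace with two descriptions:
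\begin{equation}\label{eq:two}
W_1\Big(\bigsqcup a_i\sqcup\bigsqcup\Phi_{E_j}(y_j)\Big)=W_2\Big(\bigsqcup\Phi_{B_i}(a_i)\sqcup\bigsqcup y_j\Big).
\end{equation}

\begin{proposition}\label{prop:bij}
There is a bijection $F:\Irr\Z_1\to\Irr\Z_2$, commuting with duals, such that $\Phi_B(a)$ has total charge $F(a)$ and $\Phi_E(y)$ has total charge $F^{-1}(y)$, for all dressed discs.
\end{proposition}

\begin{proof}
Let $M_B(a,y)$ be the multiplicity of $y$ in the total charge of $\Phi_B(a)$, and define $M'_E(y,a)$ similarly. Taking dimensions in~\eqref{eq:two} for an independent pair $B,E$ gives
\[
M_B(a,\bar y)=M'_E(y,\bar a).
\]
Any two discs $B$ have a common independent $E$, and conversely. So $M$ and $M'$ do not depend on the discs. For an independent pair $B,B'$ we get
\[
\delta_{a,\bar b}=\sum_yM(a,y)M(b,\bar y)=\sum_yM(a,y)M'(y,\bar b).
\]
Thus $MM'=1$, and by symmetry $M'M=1$. Mutually inverse matrices of non-negative integers are permutation matrices. The first identity gives the compatibility with duals.
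\end{proof}

In particular $\Phi_B(a)$ is simple. It consists of one simple object at the center of each disc of $U(B)$. We call these objects the \emph{pieces} of $a$. The tensor product of any subset of them is simple.

\subsection{Local processes}

\begin{lemma}\label{lem:move}
Let $B\subset\Sigma_1$ be a dressed disc. Let $(B_i)$ and $(B'_k)$ be two independent families of dressed discs with $B_i,B_k'\Subset B$ and $U(B_i),U(B'_k)\Subset U(B)$, carrying simple objects $a_i$ and $a'_k$. To each $v:\bigsqcup a_i\to\bigsqcup a'_k$ in $\Sk_1(B)$ one can assign, linearly and injectively, a morphism
\[
\Phi(v):\bigsqcup\Phi_{B_i}(a_i)\to\bigsqcup\Phi_{B'_k}(a'_k)\quad\text{in }\Sk_2(U(B))
\]
such that $W_1(v\sqcup\id)=W_2(\Phi(v)\sqcup\id)$ under~\eqref{eq:two}. This holds in the presence of any \emph{spectators}, meaning anyons in further discs that are independent of each other and of $B$, $B_i$ and $B'_k$.
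\end{lemma}

\begin{proof}
Proposition~\ref{prop:LW}(iii) gives isometries $\iota_1:\bigsqcup a_i\to I_1(B)$ and $\iota_2:\bigsqcup\Phi_{B_i}(a_i)\to I_2(U(B))$. Let $\iota_1'$ and $\iota_2'$ be those of the second family. Put
\[
\Phi(v)=\iota_2'^*\,\varphi_B(\iota_1'v\iota_1^*)\,\iota_2 .
\]
Apply~\eqref{eq:phi} with $\iota_1'v\iota_1^*$ in $B$ and with the minimal projections of the spectators in their discs. Compress the resulting operator between the spaces~\eqref{eq:two} of the two families. In model $1$ this gives $W_1(v\sqcup\id)$, and in model $2$ it gives $W_2(\Phi(v)\sqcup\id)$.

For injectivity, take one spectator in $\Sigma_2$. Its total charge in $\Sigma_1$ can be any simple object, by Proposition~\ref{prop:bij}. So $v\ne0$ implies $W_1(v\sqcup\id)\neq0$ for some choice of it.
\end{proof}

\section{The non-abelian pieces}\label{sec:pieces}

\subsection{Sheets}

For each $x\in\Sigma_1$ fix a dressing of the unit disc $B_x$ about $x$, and write $\Phi_x=\Phi_{B_x}$. Let $\N(x)\subset\Sigma_2$ be the set of points at which $\Phi_x(a)$ has a non-invertible piece for some simple $a$. The dimensions of the pieces multiply to $d_{F(a)}$, and non-invertible objects have dimension greater than $1$. Hence $|\N(x)|\le n_0$ for a constant $n_0$ that does not depend on $K$.

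For $|x-x'|\le1$, let $B_{x,x'}$ be the disc of radius $3$ about $x$, dressed so that Lemma~\ref{lem:move} applies to $B_x$ and $B_{x'}$. Moving $a$ from $x$ to $x'$ along a geodesic gives an isomorphism $\Phi_x(a)\to\Phi_{x'}(a)$ in $\Sk_2(U(B_{x,x'}))$. We call it a \emph{hop}. A hop preserves the total charge in each disc of $U(B_{x,x'})$. Let $\lambda=\poly$ bound the diameters of these discs. A product of pieces is invertible only if all its factors are, so
\begin{equation}\label{eq:lip}
\text{every point of $\N(x)$ is within distance $\lambda$ of a point of $\N(x')$.}
\end{equation}

We now fix a large integer $\kappa$. It is a constant, chosen to exceed by a wide margin the exponents in all expressions $\poly(s)$ below. None of those exponents depends on $\kappa$.

\begin{lemma}\label{lem:sheets}
There are an integer $s$ with $\max(\lambda,2K,100)\le s\le(2K)^{c(\kappa)}$, a disc $\D\subset\Sigma_1$ of radius $s^\kappa$ about a point $x_*$, and maps $f_1,\dots,f_N$ on $\D$ with $f_j(x)\in\N(x)$, such that:
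\begin{enumerate}
\item the points $f_j(x_*)$ are more than $s^{\kappa+2}$ apart, and $|f_j(x)-f_j(x_*)|\le s^{\kappa+1}$;
\item every point of $\N(x)$ is within distance $s$ of some $f_j(x)$;
\item $|f_j(x)-f_j(x')|\le2s$ whenever $|x-x'|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(r)$ be the largest number of points in any one set $\N(x)$ that are pairwise more than $r$ apart. This is a non-increasing function with values in $\{0,\dots,n_0\}$. Start from $s_0=\lceil\max(\lambda,2K,100)\rceil$ and put $s_{k+1}=s_k^{\kappa+2}$. For some $k\le n_0$ we have $\nu(s_k)=\nu(s_{k+1})$. Let $s=s_k$ and $N=\nu(s)$.

Choose $x_*$ so that $\N(x_*)$ has $N$ points $f_j(x_*)$ that are more than $s^{\kappa+2}$ apart. For $x\in\D$, repeated use of~\eqref{eq:lip} gives points $f_j(x)\in\N(x)$ satisfying (i). They are more than $s$ apart, so (ii) follows from $\nu(s)=N$. By~\eqref{eq:lip} and (ii), the point $f_j(x)$ is within $2s$ of some $f_k(x')$. By (i) we must have $k=j$.
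\end{proof}

We call the maps $f_j$ the \emph{sheets}. If all anyons are abelian then $N=0$. Let $R_j$ be the disc of radius $s^{\kappa+2}/3$ about $f_j(x_*)$. These discs are disjoint. The next lemma says that a sheet cannot fold back on itself.

\begin{lemma}\label{lem:inj}
If $x$ and $x'$ are within distance $s^\kappa/2$ of $x_*$, then
\[
|x-x'|\le\poly\big(s+|f_j(x)-f_j(x')|\big).
\]
\end{lemma}

\begin{proof}
We may assume that $B_x$ and $B_{x'}$ are independent. Indeed, this can be arranged by moving $x'$ by $\poly$, which moves $f_j(x')$ by $\poly(s)$. Put $r=s+|f_j(x)-f_j(x')|$.

Choose $a$ with a non-invertible piece at $f_j(x_*)$. Let $a_j(x)$ be the product of the non-invertible pieces of $\Phi_x(a)$ within distance $s$ of $f_j(x)$. Each disc of a hop preserves total charge and meets at most one sheet. So $a_j(x)$ is independent of $x$ up to an invertible factor, and it is not invertible. For a non-invertible simple $z$ in a braided fusion category,
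\[
\dim\End(z\otimes z)=\dim\End(z\otimes\bar z)>1 .
\]
Hence $a_j(x)\otimes a_j(x')$ is not simple.

Take a region $\Delta\Supset U(B_x)\sqcup U(B_{x'})$ of size $\poly(r)$, one disc of which contains the $s$-neighbourhoods of both $f_j(x)$ and $f_j(x')$. Then $\Phi_x(a)\sqcup\Phi_{x'}(a)$ has a non-scalar endomorphism $g$ in $\Sk_2(\Delta)$. By Proposition~\ref{prop:LW}, $g$ is implemented by an operator $O$ supported in $\Delta^+$. Next take a region $\Xi\Supset B_x\sqcup B_{x'}$ of size $\poly(r)$ that contains the light cone of $\Delta^+$.

Add a spectator $y$ in an independent disc $E\subset\Sigma_2$ whose halo avoids $\Delta$ and $\Xi$ by distance $1$. Compress $O$ to the space~\eqref{eq:two} with labels $a,a,y$. In model $2$ the result is $W_2(g\sqcup\id_y)$. In model $1$ it is $W_1(g'\sqcup\id)$, where $g'$ is an endomorphism of $a\sqcup a$ in $\Sk_1(\Xi)$ that does not depend on $y$.

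Suppose $x$ and $x'$ lie in different discs of $\Xi$. Then $a\sqcup a$ is simple in $\Sk_1(\Xi)$, so $g'$ is a scalar. By Lemma~\ref{lem:faithful}, $g$ is then a scalar too, a contradiction. So $x$ and $x'$ lie in one disc of $\Xi$.
\end{proof}

\subsection{A fixed path}

We now choose the path along which the associators will be compared. Given points $x(0),\dots,x(T)$ in $\D$, we write $x_-=x(0)$, $x_+=x(T)$ and $p_j^\pm=f_j(x_\pm)$. Let $\gamma_j:[0,T]\to R_j$ be the piecewise geodesic path through the points $f_j(x(t))$.

\begin{lemma}\label{lem:path}
There are a simple polygonal path $x(0),\dots,x(T)$ in $\D$ with steps of length at most $1$, an integer $u<T/4$, and dressed discs $B_\pm\subset\D$ about $x_\pm$, with the following properties.
\begin{enumerate}
\item For $u\le t\le T-u$, the disc $B_{x(t)}$ and the hop discs centered at $x(t)$ are independent of $B_{x_-}$ and $B_{x_+}$. Moreover $|\gamma_j(t)-p_j^\pm|\ge18s$.
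\item The disc $B_-$ contains the path up to time $u$, and Lemma~\ref{lem:move} applies to $B_{x_-}$ and $B_{x(u)}$ inside it. A disc $\Delta_j^-\subset R_j$ of $U(B_-)$ contains the $10s$-neighbourhood of $\gamma_j[0,u]$. The analogous statements hold at the other end, for $B_+$, $x(T-u)$ and $\Delta_j^+$. The discs $B_-$ and $B_{x_-}$ are independent of $B_+$ and $B_{x_+}$.
\item Let $\eta_j$ be any simple arc in $R_j$ from $\Delta_j^-$ to $\Delta_j^+$ that meets them only at its ends. In $R_j\setminus\{p_j^-,p_j^+\}$, the path $\gamma_j|_{[u,T-u]}$ is homotopic with fixed ends to a path in $\Delta_j^-$, followed by $\eta_j$, followed by a path in $\Delta_j^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_-=x_*$. For any choice of $x_+$, the centers that would violate the independence in (i) are covered by $m=\poly$ unit discs. Choose an integer $r=\poly(s)$ with $r\ge10m+s$, so large that $|x-x'|\ge r$ implies $|f_j(x)-f_j(x')|\ge20s$. This is possible by Lemma~\ref{lem:inj}.

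The discs $B_\pm$ will have radius $3r$, and their dressings as in (ii) have size $\poly(s)$. We can therefore choose $x_+$ at a distance $\ell=\poly(s)$ from $x_-$ so that the independence in (ii) holds. We take $\ell\ge100r$, and as large as is required below.

Draw the great circle through $x_\pm$. The path leaves $x_-$ at a right angle to it, for an integer distance $u\in[r,2r]$. It then follows the parallel circle, and returns to $x_+$ at a right angle. Each unit disc meets at most three of these parallels, so some value of $u$ avoids all $m$ discs. Place the points $x(t)$ along this curve in steps of length between $\frac12$ and $1$, with unit steps on the two short sides. Dressing $B_\pm$ accordingly gives (i) and (ii).

For (iii) we drop the index $j$. The path $\gamma$ is $2s$-Lipschitz, and $|x(t)-x(t')|\ge|t-t'|/10$. So Lemma~\ref{lem:inj} gives
\begin{equation}\label{eq:inj}
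|t-t'|\le\poly\big(s+|\gamma(t)-\gamma(t')|\big).
\end{equation}
Consider paths in $R$ from $p^-$ to $p^+$ that avoid these two points in between, up to homotopy through such paths. All simple arcs lie in one class. The class does not change if an initial segment is altered inside a disc about $p^-$ that excludes $p^+$. The same holds at the other end. After a small perturbation $\gamma$ is a path of this kind, with finitely many self-crossings.

Erase the loops of $\gamma$ in chronological order. This presents $\gamma$ as a simple arc with loops inserted, each loop being a subpath $\gamma[t,t']$ with $\gamma(t)=\gamma(t')$. By~\eqref{eq:inj}, every loop has diameter at most $\rho=\poly(s)$. A loop farther than $\rho$ from both $p^\pm$ is null-homotopic.

By~\eqref{eq:inj} again, the loops within distance $\rho$ of $p^-$ all end before a time $\poly(s)$. Until that time $\gamma$ stays in a disc of radius $\poly(s)$ about $p^-$. By Lemma~\ref{lem:inj} this disc excludes $p^+$ if $\ell$ is large enough. So erasing these loops does not change the class, and neither does erasing the loops near $p^+$. Thus $\gamma$ lies in the class of the simple arcs. Since $\gamma[0,u]\subset\Delta^-$ and $\gamma[T-u,T]\subset\Delta^+$, this is statement (iii).
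\end{proof}

\section{Equivalence of the fusion categories}\label{sec:proof}

Fix a dressed unit disc $E\subset\Sigma_2$ that is independent of all discs in Lemma~\ref{lem:path}, and whose halo avoids $\D$ and all $R_j$. It will absorb the total charge. Let $\Pi=\Sigma_2\setminus E$.

Choose arcs $\eta_j\subset R_j$ as in Lemma~\ref{lem:path}(iii) that also avoid all other discs of $U(B_-)\cup U(B_+)$. These regions and arcs together form a disjoint family of discs and dumbbells. So we can identify $\Pi$ with $\mathbb R^2$, with horizontal coordinate $\xi$, in such a way that
\[
U(B_-)\subset\{\xi<-1\},\qquad U(B_+)\subset\{\xi>1\},
\]
and each $\eta_j$ is a horizontal segment.

\subsection{Moving an anyon between two others}

For a simple $b\in\Z_1$, let $\Theta_b:\Phi_{x(u)}(b)\to\Phi_{x(T-u)}(b)$ be the composite of the hops along the path. We consider it in the presence of spectators $a$ at $x_-$ and $c$ at $x_+$. Their pieces sit at finite sets of points $Z_-\subset\{\xi<-1\}$ and $Z_+\subset\{\xi>1\}$, which the hops avoid.

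\begin{lemma}\label{lem:factor}
Place $F(b)$ in the strip $|\xi|<1$. There are morphisms
\begin{align*}
\Theta_b^-&:\Phi_{x(u)}(b)\to F(b)&&\text{in }\Sk_2(\{\xi<1\}\setminus Z_-),\\
\Theta_b^+&:F(b)\to\Phi_{x(T-u)}(b)&&\text{in }\Sk_2(\{\xi>-1\}\setminus Z_+),
\end{align*}
and scalars $\mu_-(a,b)$ and $\mu_+(b,c)$, such that for all simple $a$ and $c$ the following holds in $\Sk_2(\Pi)$:
\[
\id_{\Phi_{x_-}(a)}\sqcup\Theta_b\sqcup\id_{\Phi_{x_+}(c)}=\mu_-(a,b)\,\mu_+(b,c)\;\id_{\Phi_{x_-}(a)}\sqcup(\Theta_b^+\Theta_b^-)\sqcup\id_{\Phi_{x_+}(c)} .
\]
\end{lemma}

\begin{proof}
Draw $\Theta_b$ as a ribbon graph in $\Pi\times[u,T-u]$. In each disc of each hop we use a single coupon, joining the pieces before and after the hop. All strands then have simple colours, and the slice at an integer time $t$ is $\Phi_{x(t)}(b)$. The spectators are vertical strands over $Z_\pm$.

We deform the graph by level-preserving isotopies that fix its ends and depend only on $b$. A generic such isotopy passes finitely many strands through spectator strands. If one of the two colours is invertible, a passage multiplies the morphism by a monodromy scalar. This scalar depends only on $(a,b)$ or only on $(b,c)$. It is therefore enough to avoid passages in which both colours are non-invertible. We proceed in three steps.

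First, by Lemma~\ref{lem:sheets} and $\lambda\le s$, every non-invertible strand at time $t$ is within distance $5s$ of some $\gamma_j(t)$. The non-invertible spectators lie in the $s$-discs about the points $p_j^\pm$, and $\gamma_j$ stays $18s$ away from those points. So we can shrink the $5s$-tube around each $\gamma_j$ to an arbitrarily thin tube without meeting a non-invertible spectator. The tube stays wide only during short intervals at the two ends, when it lies in $\Delta_j^\pm$.

Second, we apply the homotopy of Lemma~\ref{lem:path}(iii). It can be pushed off the $s$-discs about $p_j^\pm$. It then extends to a level-preserving isotopy supported in $R_j$ outside those discs, which carries the thin tube along. We parametrize the new paths so that all of them cross $\xi=0$ at one integer time $t_0$. Now every non-invertible strand lies in $\{\xi<\frac12\}$ until slightly after $t_0$, and in $\{\xi>-\frac12\}$ from slightly before $t_0$.

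Third, for $t\le t_0$ we squeeze $\{\xi\ge\frac12\}$ horizontally into $\{\frac12\le\xi<1\}$. For $t\ge t_0$ we squeeze $\{\xi\le-\frac12\}$ into $\{-1<\xi\le-\frac12\}$. Each squeeze is switched off during a short interval on the other side of $t_0$. This moves only invertible strands.

The graph now lies in $\{\xi<1\}$ for $t\le t_0$ and in $\{\xi>-1\}$ for $t\ge t_0$. Its slice at $t_0$ lies in the strip and consists of the pieces of $\Phi_{x(t_0)}(b)$. This slice is isomorphic to $F(b)$ by Proposition~\ref{prop:bij}. Cutting there gives $\Theta_b^\pm$.
\end{proof}

\subsection{Monoidal equivalence}

\begin{proposition}\label{prop:monoidal}
Under assumption~\eqref{eq:large}, the bijection $F$ extends to a monoidal equivalence $\Z_1\to\Z_2$.
\end{proposition}

\begin{proof}
We take both categories to be strict, and extend $F$ to an equivalence of linear categories. Identify $\Sk_2(\Pi)$ with $\Z_2$ by ordering from left to right. Identify $\Sk_1(\D)$ with $\Z_1$ by straightening the path $x(t)$ to a horizontal segment. Fix isomorphisms $\Phi_{x_-}(a)\cong F(a)$ in $\{\xi<-1\}$ and $\Phi_{x_+}(c)\cong F(c)$ in $\{\xi>1\}$.

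Place $a$ at $x_-$, $c$ at $x_+$, and the dual of $F(d)$ in $E$. By Proposition~\ref{prop:bij}, equation~\eqref{eq:two} reads
\[
\Hom(d,a\otimes c)\cong\Hom(Fd,Fa\otimes Fc).
\]
As $d$ ranges over the simple objects, this defines isomorphisms
\[
J_{a,c}:F(a\otimes c)\to Fa\otimes Fc,
\]
which we extend naturally to all objects. In particular $F(\one)\cong\one$. By rescaling the two families of isomorphisms fixed above, we arrange that $J_{a,\one}$ and $J_{\one,c}$ are identities.

Let $v:e\to a\otimes b$ and $w:b\otimes c\to e'$ be morphisms, with all five labels simple. Consider the following process in model $1$. Start with $e$ at $x_-$ and $c$ at $x_+$. Use $v$ inside $B_-$ to split $e$ into $a$ at $x_-$ and $b$ at $x(u)$. Move $b$ along the path to $x(T-u)$. Use $w$ inside $B_+$ to fuse $b$ and $c$ into $e'$ at $x_+$. The whole process is the morphism $(\id_a\otimes w)(v\otimes\id_c)$.

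By Lemma~\ref{lem:path}, each step satisfies the hypotheses of Lemma~\ref{lem:move}. In model $2$ the process is therefore $\Phi(v)$, followed by $\Theta_b$, followed by $\Phi(w)$. Insert Lemma~\ref{lem:factor}. The first half,
\[
\mu_-(a,b)\,(\id\sqcup\Theta_b^-)\,\Phi(v):Fe\to Fa\otimes Fb,
\]
takes place in $\{\xi<1\}$. It is linear in $v$ and does not depend on $c$. So it equals $S^-_{a,b}F(v)$ for a unique morphism $S^-_{a,b}:F(a\otimes b)\to Fa\otimes Fb$. In the same way, the second half equals $F(w)S^+_{b,c}$ for a morphism $S^+_{b,c}:Fb\otimes Fc\to F(b\otimes c)$ that does not depend on $a$.

The two descriptions agree for every $d$. Hence
\[
J_{a,e'}\,F\big((\id\otimes w)(v\otimes\id)\big)\,J_{e,c}^{-1}=\big(\id\otimes F(w)S^+_{b,c}\big)\big(S^-_{a,b}F(v)\otimes\id\big).
\]
Since $v$ and $w$ are arbitrary, naturality of $J$ gives
\begin{equation}\label{eq:almost}
J_{a,b\otimes c}\,J_{a\otimes b,c}^{-1}=(\id\otimes S^+_{b,c})(S^-_{a,b}\otimes\id).
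\end{equation}

It remains to eliminate $S^\pm$. The morphisms $\sigma_b=S^+_{b,\one}$ and $\sigma_b'=S^-_{\one,b}$ are scalars. Setting $c=\one$, then $a=\one$, and then both in~\eqref{eq:almost} gives
\[
J_{a,b}=\sigma_bS^-_{a,b},\qquad J_{b,c}^{-1}=\sigma'_bS^+_{b,c},\qquad\sigma_b\sigma'_b=1 .
\]
Substituting these back into~\eqref{eq:almost}, we obtain
\[
(\id\otimes J_{b,c})\,J_{a,b\otimes c}=(J_{a,b}\otimes\id)\,J_{a\otimes b,c}.
\]
So $J$ is a monoidal structure on the equivalence $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) Every monoidal equivalence of unitary fusion categories is isomorphic to a unitary one~\cite{Reu23}. A unitary equivalence $Z(\X)\simeq Z(\Y)$ identifies the vertex spaces on $\Gamma_+$ and preserves evaluation. It therefore maps the state of $Z(\X)$ on $\Gamma_+$ to that of $Z(\Y)$ by on-site unitaries. Precede these by the circuit of Proposition~\ref{prop:fold} for $\X$, and follow them by the inverse of the circuit for $\Y$.

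(ii) Suppose there is no monoidal equivalence. By Proposition~\ref{prop:monoidal}, every converting circuit violates~\eqref{eq:large}. Hence $L<2^{C_0(D+1)}$, which is the lower bound.

For the upper bound, note that $\Gamma_{2L}$ is obtained from $\Gamma_L$ by subdividing each edge and adding three edges in each face. Such moves are implemented on Levin--Wen ground states by local isometries~\cite{KRV09}, and they can be scheduled in boundedly many layers. So both states can be prepared from a product state in depth $O(\log L)$. Undo one preparation and apply the other.
\end{proof}

\section{Conclusions}

We have determined which Levin--Wen ground states are related by constant-depth all-to-all circuits. The complete invariant is the fusion category of anyons, including its associator. The braiding is lost already after one fold of the sphere. There is no intermediate regime: the optimal depth of a conversion is either bounded or logarithmic. The same classification applies to all states related to these by constant-depth circuits.

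Our lower bound concerns exact conversion on the sphere. It relies on commuting projectors, and we have not treated approximate conversion or chiral states. It would also be interesting to know what survives in three dimensions, where the sphere can be folded in the same way but excitations can be loops.

\appendix
\section{Multiplets from skein modules}\label{app}

We use two known results. See~\cite[Sections~5--7]{Kir11}, \cite{KKR10,GHK24}, and~\cite[Sections~3--4]{BK25}, which also treats the inner products.

\begin{enumerate}[label=(S\arabic*)]
\item Let $S\subset\Sigma$ be a subsurface bounded by curves of the dual lattice. The joint range of the projectors inside $S$ is the skein module of $\X$-coloured diagrams on $S$ with simple boundary labels. The tube algebra of a boundary circle acts on it by attaching a collar. Imposing the projectors along a common boundary circle of two subsurfaces glues their skein modules over this tube algebra.
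\item The finite dimensional $*$-modules of the tube algebra form the category $Z(\X)$. Gluing modules $Y_1,\dots,Y_n$ into the holes of a sphere gives $W(Y_1\sqcup\dots\sqcup Y_n)$. Gluing them into the holes of a disc gives the module of $Y_1\otimes\dots\otimes Y_n$. These identifications are unitary, natural in the $Y_i$, and compatible with further gluing.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:LW}]
For each disc $B$, fix a simple closed curve of the dual lattice that surrounds it at a distance between $\frac15$ and $\frac13$. Consider the vertices inside this curve. Let $M(B)$ be the joint range of the projectors on these vertices that are not supported in $B$. All projectors hold on an annulus along the curve. So by (S1), the tube algebra acts on $M(B)$ through operators supported in that annulus, away from $B$. Let $I(B)$ be the object corresponding to this module under (S2). For an ancilla we take $I=\mathbb C^2$.

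To see that every simple object occurs, choose an edge well inside $B$ and give its two ends the labels $x$ and $\one$. Impose all projectors that do not involve this edge. The resulting submodule is the skein module of an annulus with the label $x$ on its inner boundary. It contains each simple object of $Z(\X)$ whose underlying object contains $x$, and $x$ is arbitrary.

The space $\Hs(U)$ is obtained by gluing the modules $M(B)$ into the complement of the curves. This gives (i).

An operator supported in $U$ commutes with all projectors outside or across the curves. Its compression to $\bigotimes_BM(B)$ commutes with the tube algebras. It is therefore an endomorphism $[O]$ of $I(U)$, and naturality in (S2) gives the first part of (ii). Conversely, a module endomorphism extended by zero is an operator on the vertices inside the curves. These vertices lie in $U^+$, which gives the second part.

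For (iii), let $B$ be a disc of $U$ and let $B_1,\dots,B_k$ be the discs of $X$ inside it. Their curves lie in $B$, because $X\Subset U$. Consider the submodule of $M(B)$ on which all projectors inside the curve of $B$ that are not supported in $X$ hold. It is obtained by gluing the $M(B_i)$ into a disc with $k$ holes. By (S2) it is $I(B_1)\sqcup\dots\sqcup I(B_k)$, regarded as an object of $\Sk(B)$. Its inclusion into $M(B)$ is an isometric module map. The juxtaposition of these maps over the discs of $U$ is $\iota$.
\end{proof}

\end{document}
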